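\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cV}{\mathcal V}
\newcommand{\rep}{\mathrm{rep}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Aut}{\mathrm{Aut}}

\begin{document}

\title{Finite dimensional local reference systems\\ that retain the topology of the gauge field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A gauge field in the continuum determines a principal bundle, but its restriction to a lattice does not. We show that, for every connected closed matrix group, every dimension of the base and every $k\geq1$, it suffices to add one site field with values in a fixed finite dimensional representation, subject to an open gauge invariant condition in each cell. The resulting fields have local continuum representatives, and the map to the continuum is $k$-connected, also at fixed link variables and fixed boundary data. They therefore determine the bundle over every region, and they reproduce the homotopy groups of the space of gauge fields below degree $k$. We construct random decimation and coarse graining maps that are local and preserve the bundle exactly. We also prove that homotopy classes recorded cell by cell cannot detect instantons in four dimensions, and that for $\pi_3(G)\neq0$ no covering space of the lattice gauge fields has continuous representatives.
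\end{abstract}

\section{Introduction}

An observer in a bounded region of spacetime learns about a gauge field by carrying a reference system along different paths and comparing the results. At a finite measuring scale, only finitely many numbers can be recorded in each cell. Lattice gauge theory records the parallel transport along links. For a connected structure group $G$ these records form a connected manifold, whereas the fields in the continuum have one component for each principal $G$-bundle. What else has to be recorded if the topology of the field is to survive?

Meneses and Zapata \cite{MZ} proposed adding relative homotopy classes of the maps that glue the reference systems of nested cells. Their main statement is that these local data determine the bundle over the base and over its cellular submanifolds, and that they form a finite dimensional manifold whose components are the isomorphism classes of bundles. They leave open the construction of continuum representatives, the regularization of the topological charge, and the general case of coarse graining. The later homotopy lattice gauge fields of Orendain, Sanchez and Zapata \cite{OSZ} are shown to determine a bundle in dimensions two and three.

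Our main result, Theorem \ref{main}, gives a local finite dimensional discretization that works in every dimension and retains more than the set of components. Let $G\subset GL(m,\C)$ be closed and connected, and fix $k\geq1$. We place
\[
2m\,(m+\lfloor k/2\rfloor)+2k+1
\]
real variables at each lattice site and impose one open gauge invariant condition per cell. Every allowed configuration has a continuum representative with exactly the given link variables, and the representative on a cell depends only on the variables in that cell. The map from allowed configurations to continuum fields is $k$-connected: it is bijective on $\pi_i$ for $i<k$ and surjective on $\pi_k$, at all base points. The case $k=1$ already gives one component for each bundle.

Section \ref{gluing} describes gauge fields through their gluing maps. Section \ref{limits} explains why new variables are needed. Homotopy classes recorded cell by cell, with only the values at vertices held fixed, are blind to instantons. The local statement of \cite{MZ} therefore cannot hold as formulated in dimension four. We construct the new fields in Section \ref{construction} and determine their topology in Section \ref{space}. Section \ref{coarse} treats decimation and coarse graining. An approximation lemma for fibre bundles is proved in the Appendix.

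Interpolations that use the link variables alone go back to L\"uscher \cite{L} and to Phillips and Stone \cite{PS}; see \cite{W} for a recent one. They have to exclude some lattice fields or be discontinuous. The work closest to ours is that of Chen \cite{Chen} and of Zhang and Chen \cite{ZC}, who add finite dimensional variables modeled on multiplicative bundle gerbes to capture the instanton number of $SU(m)$. Two ideas used below come from \cite{Chen}: the extension should be a submersion that is not a fibre bundle, and its relation to the continuum should be probabilistic. Chen also poses the general problem of finding finite dimensional lattice variables that retain a prescribed amount of homotopy information. Theorem \ref{main} solves the existence part of that problem for gauge fields, in the sense just stated.

\section{Reference systems and their gluing maps}\label{gluing}

Throughout, $G\subset GL(m,\C)$ is a closed connected subgroup with Lie algebra $\mathfrak g$. This covers all compact connected Lie groups, as well as $SO^+(3,1)$ and $SL(2,\C)$. The base is a finite regular cell complex $C$, for instance a cellular decomposition of a compact manifold $M$ with boundary and corners. We write $\tau<\nu$ when $c_\tau$ is a proper face of $c_\nu$. A \emph{region} $R$ is a subcomplex of $C$.

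The barycentric subdivision $N$ has one vertex $p_\nu$, called a \emph{site}, for each cell. Its $1$-skeleton is the lattice $L$, with one link for each pair $\tau<\nu$. For a smooth base we assume that $N$ is a smooth triangulation. \emph{Piecewise smooth} means smooth on each closed simplex of $N$, compatibly with faces. Spaces of such objects carry the $C^\infty$ topology.

The closed cell $\bar c_\nu$ is a cone, with points $(1-t)p_\nu+tz$ for $z\in\partial c_\nu$. Fix a smooth $\chi:[0,1]\to[0,1]$ that equals $0$ near $0$ and $1$ near $1$. The exponential map is a diffeomorphism from the set of $\xi\in\mathfrak g$ whose eigenvalues have imaginary parts in $(-\pi,\pi)$ onto an open conjugation invariant set $G_{\log}\subset G$. A piecewise smooth map $f:\partial c_\nu\to G_{\log}$ extends to $\bar c_\nu$ by
\begin{equation}\label{cone}
f\big((1-t)p_\nu+tz\big)=\exp\big(\chi(t)\log f(z)\big)\in G_{\log}.
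\end{equation}
When $c_\nu$ is a vertex, the extension is $1$ by convention.

\subsection{Gauge fields over a region}

A \emph{gauge field} on $R$ is a piecewise smooth principal $G$-bundle with a piecewise smooth connection $A$ and a chosen point in the fibre over each site, all up to isomorphism. As in \cite{MZ}, transport along the rays from $p_\nu$ gives a section $\varphi_\nu$ over $\bar c_\nu$. The \emph{gluing maps} $g_{\tau\nu}:\bar c_\tau\to G$ are defined by $\varphi_\nu=\varphi_\tau g_{\tau\nu}$, and they satisfy
\begin{equation}\label{cocycle}
g_{\sigma\nu}=g_{\sigma\tau}\,g_{\tau\nu}\quad\text{on }\bar c_\sigma,\qquad \sigma<\tau<\nu .
\end{equation}
The form $A_\nu=\varphi_\nu^*A$ vanishes along the rays from $p_\nu$, and
\begin{equation}\label{forms}
A_\nu|_{\bar c_\tau}=g_{\tau\nu}^{-1}A_\tau g_{\tau\nu}+g_{\tau\nu}^{-1}dg_{\tau\nu}.
\end{equation}
Conversely, piecewise smooth data $(g_{\tau\nu},A_\nu)$ with these properties define a unique gauge field. We denote the space of such data by $\cB(R)$, and the space of piecewise smooth solutions of (\ref{cocycle}) by $\cG(R)$.

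The link variables are $U_{\tau\nu}=g_{\tau\nu}(p_\tau)$. They define maps, both called $\ell$, from $\cB(R)$ and $\cG(R)$ to the space $\Lambda(R)=\prod_{\tau<\nu}G$ of lattice gauge fields. The lattice gauge group $\Gamma(R)=\prod_\nu G$ acts by $g_{\tau\nu}\mapsto h_\tau g_{\tau\nu}h_\nu^{-1}$ and $A_\nu\mapsto h_\nu A_\nu h_\nu^{-1}$.

We use the standard description of $\cB(R)$ \cite[\S2]{AB}. The fields on a bundle $P$ are the quotient of the affine space of connections, times the fibres over the sites, by the free action of the group $\Aut(P)$ of bundle automorphisms. Consequently the components of $\cB(R)$ are the isomorphism classes of bundles over $R$, and the homotopy quotient by $\Gamma(R)$ of the component of $P$ is $B\Aut(P)$.

\begin{lemma}\label{section}
The projection $\cB(R)\to\cG(R)$ has a continuous equivariant section $a$ that commutes with restriction to subregions. There is a deformation retraction of $\cB(R)$ onto the image of $a$ that fixes the gluing maps and commutes with restriction.
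\end{lemma}

\begin{proof}
Put $A_\nu=0$ on vertices. If $A_\tau$ has been defined for all $\tau<\nu$, then by (\ref{cocycle}) the right sides of (\ref{forms}) fit together to a form $\alpha_\nu$ on $\partial c_\nu$. Put $A_\nu=\chi(t)\,z^*\alpha_\nu$. For fixed gluing maps the conditions on the forms are affine, so linear interpolation gives the retraction.
\end{proof}

On a smooth base, piecewise smooth fields can be smoothed locally. Take a smooth partition of unity $\rho_\nu$ supported in the open stars of the sites, and put $\rho(x)=\sum_\nu\rho_\nu(x)p_\nu$. Near every point, $\rho$ is a smooth map into a single closed simplex, so $\rho^*A$ is smooth for every $A\in\cB(M)$. The maps $(1-s)\rho+s\,\mathrm{id}$ preserve each simplex. Hence $\rho^*$ commutes with restriction to regions, and it changes neither the link variables nor the bundle over any region.

\subsection{Adding one cell}

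Write $Q_\nu=\prod_{\tau<\nu}G$ for the space of link variables $U_{\tau\nu}$ with $\nu$ fixed. Let $H_\nu$ be the group of piecewise smooth maps $\partial c_\nu\to G$ that equal $1$ at every site. It is separable and metrizable. The translates of the exponentials of small convex neighborhoods of $0$ form a basis of contractible open sets.

\begin{lemma}\label{cell}
The map $\cG(\bar c_\nu)\to\cG(\partial c_\nu)\times Q_\nu$ is a locally trivial bundle. Each fibre is empty or homeomorphic to $H_\nu$.
\end{lemma}

\begin{proof}
A point over $(g,U)$ is a family $y=(y_\tau:\bar c_\tau\to G)_{\tau<\nu}$ with $y_\sigma=g_{\sigma\tau}y_\tau$ and $y_\tau(p_\tau)=U_{\tau\nu}$. If $y$ and $y'$ lie in the same fibre, the maps $(y'_\tau)^{-1}y_\tau$ fit together to an element of $H_\nu$, which we call their \emph{ratio}. Thus $H_\nu$ acts freely and transitively on each nonempty fibre.

Fix $(g^\circ,U^\circ)$. For $g$ near $g^\circ$ we define $f_\tau:\bar c_\tau\to G$, by induction on $\dim c_\tau$, so that
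\[
g_{\sigma\tau}=f_\sigma\, g^\circ_{\sigma\tau}\,f_\tau^{-1}.
\]
This equation prescribes $f_\tau$ on each proper face of $c_\tau$, and the prescriptions agree by (\ref{cocycle}). The resulting map on $\partial c_\tau$ is close to $1$, and we extend it by (\ref{cone}). Then $f_\tau$ depends continuously on $g$, and $f_\tau(p_\tau)=1$. For $U$ near $U^\circ$ put
\[
\zeta=\exp\sum_{\tau<\nu}t_\tau\log\big((U^\circ_{\tau\nu})^{-1}U_{\tau\nu}\big),
\]
where the $t_\tau$ are the barycentric coordinates on $\partial c_\nu$. The map $(y_\tau)\mapsto(f_\tau y_\tau\zeta)$ is a bijection from the fibre over $(g^\circ,U^\circ)$ to the fibre over $(g,U)$. It and its inverse are jointly continuous in all variables.
\end{proof}

If $R$ arises from a region $R'$ by adding one cell $c_\nu$, then $\cG(R)\to\cG(R')\times Q_\nu$ is a pullback of this bundle. All these spaces are metrizable, so by induction $\ell:\cG(R)\to\Lambda(R)$ is a Hurewicz fibration.

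\section{Limits on discrete observables and continuous decimation}\label{limits}

The \emph{class} of a field on $R$ is its path component in the fibre of $\ell:\cB(R)\to\Lambda(R)$. The class on all of $M$ is the extended lattice gauge field in the sense of \cite{MZ1}, adapted to the lattice $L$, and it does determine the bundle.

The observables of \cite[\S3]{MZ} are instead the homotopy classes of the restrictions of $g_{\tau\nu}$ to simplices of $N$, with the values at the vertices held fixed. These values are $g_{\tau\nu}(p_\tau)=U_{\tau\nu}$ and $g_{\tau\nu}(p_\sigma)=U_{\sigma\tau}^{-1}U_{\sigma\nu}$. Each such observable therefore depends only on the class of the field on one closed cell.

\begin{proposition}\label{lump}
Let $M$ be a closed connected manifold of dimension $n\geq3$. Let $A$ be a smooth field that agrees with the trivial field outside a small ball disjoint from $L$. Then $A$ has the class of the trivial field on every region $R\neq M$.
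\end{proposition}

\begin{proof}
Some open $n$-cell is disjoint from $R$. Since $L$ has codimension at least two, $M\setminus L$ is connected. Hence an isotopy with compact support in $M\setminus L$ carries the ball into that cell. Pushing $A$ forward gives a path of fields with trivial link variables, and its end point is trivial on $R$.
\end{proof}

Every bundle over $S^n$ carries such a field, and so does every $SU(m)$-bundle over a closed connected oriented $4$-manifold. For $G=SU(2)$ and $M=S^4$, fields of all instanton numbers thus give the same values to all the observables of \cite{MZ}. Recording classes on larger proper regions does not help. To make $\pi_3(G)$ act freely on the classes of maps from a $3$-simplex, one would freeze the whole boundary of the simplex, and that is an infinite amount of data.

Continuous variables meet a second obstruction. Chen \cite[\S3]{Chen} explains that finite dimensional fibre bundles cannot carry the instanton data of a plaquette. The next statement also covers arbitrary continuous decimations. Its proof is a version of a classical nilpotence argument, compare \cite{Go}.

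\begin{proposition}\label{nogo}
Suppose that $\pi_3(G)\neq0$ and $\dim R\geq2$. Let $\ell_E:E\to\Lambda(R)$ be continuous. Assume that its fibre $E_1$ over the trivial lattice field has no rational cohomology in large degrees, as holds for a finite dimensional manifold. Assume also one of the following:
\begin{itemize}
\item[(a)] there is a continuous map $e:\cB(R)\to E$ with $\ell_E\circ e=\ell$;
\item[(b)] $\ell_E$ is a surjective Hurewicz fibration, such as a covering or a fibre bundle.
\end{itemize}
Then some class in $H^3(\Lambda(R);\Q)$ vanishes on $\cB(R)$ but not on $E$. In particular, no continuous map $E\to\cB(R)$ preserves the link variables, and in case (a) the map $e$ is not $3$-connected.
\end{proposition}

\begin{proof}
Since $\pi_3(G)$ is free abelian and injects into $H_3(G;\Q)$, there are a based map $\iota:S^3\to G$ and a class $\theta\in H^3(G;\Q)$ with $\iota^*\theta\neq0$. Choose cells $\sigma<\tau<\nu$ in $R$, and put
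\[
h(U)=U_{\sigma\tau}^{-1}U_{\sigma\nu}U_{\tau\nu}^{-1},\qquad \kappa=h^*\theta .
\]
On $\cB(R)$ we have $h\circ\ell=g_{\tau\nu}(p_\sigma)\,g_{\tau\nu}(p_\tau)^{-1}$. Moving $p_\sigma$ to $p_\tau$ shows that this map is null-homotopic, so $\ell^*\kappa=0$.

Define $j:S^3\to\Lambda(R)$ by $U_{\sigma\nu}=\iota$, with all other links equal to $1$. Then $h\circ j=\iota$. Let $\mathrm{ev}:PS^3\to S^3$ be the based path fibration, with fibre $\Omega S^3$. Lifting paths gives a map of pairs
\[
\psi:(PS^3,\Omega S^3)\to(E,E_1),\qquad \ell_E\circ\psi=j\circ\mathrm{ev}.
\]
In case (b) we lift directly. In case (a) we lift to $\cG(R)$ and apply $e\circ a$.

Regard $\kappa$ as a class relative to the trivial lattice field. If it vanished on $E$, its pullback to $H^3(E,E_1;\Q)$ would be the coboundary $\delta\omega$ of some $\omega\in H^2(E_1;\Q)$. Then $\delta\psi^*\omega=\mathrm{ev}^*\iota^*\theta$. This is nonzero, because $\mathrm{ev}^*:H^3(S^3,*)\to H^3(PS^3,\Omega S^3)$ is an isomorphism. So $\psi^*\omega\neq0$. The ring $H^*(\Omega S^3;\Q)$ is polynomial on one generator of degree two. Hence all powers of $\omega$ are nonzero, contrary to the hypothesis on $E_1$.

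The last assertions follow because a map $E\to\cB(R)$ over $\Lambda(R)$ would give $\ell_E^*\kappa=0$, and because a $3$-connected map is injective on $H^3$.
\end{proof}

Thus, when $\pi_3(G)\neq0$, the representative map considered in \cite[\S5.4]{MZ} cannot be continuous. A finite dimensional extension with continuous representatives cannot be a surjective fibration over the lattice fields, and it cannot admit a decimation that is both deterministic and continuous.

\section{Lattice gauge fields extended by a site field}\label{construction}

Fix $k\geq1$. We will replace the infinite dimensional fibres of Lemma \ref{cell} by open subsets of $\R^{2k+1}$, using the following result.

\begin{lemma}\label{approx}
Let $B$ be a second countable manifold. Let $\pi:Y\to B$ be a locally trivial bundle whose fibres are separable, metrizable and have bases of contractible open sets. Then there are an open set $O\subset B\times\R^{2k+1}$ and a continuous map $r:O\to Y$ over $B$ with the following properties.
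\begin{itemize}
\item[(i)] For every $b\in B$ the map of fibres $O_b\to Y_b$ is $k$-connected.
\item[(ii)] $Y$ has a countable basis $\cV$ such that each $V\in\cV$ comes with a point $x_V\in\R^{2k+1}$ satisfying $(b,x_V)\in O$ and $r(b,x_V)\in V$ for all $b\in\pi(V)$.
\end{itemize}
\end{lemma}

The proof is in the Appendix. To apply the lemma in a gauge invariant way, we first make the action of the gauge group free. Let
\[
W=\mathrm{Mat}_{m\times(m+\lfloor k/2\rfloor)}(\C)\oplus\R^{2k+1},
\]
where $G$ acts by left multiplication on the first summand and trivially on the second. Let $\Fr$ be the open set of matrices of rank $m$, which we call \emph{frames}. The action of $G$ on $\Fr$ is free and proper. The space $\Fr$ is homotopy equivalent to a $2\lfloor k/2\rfloor$-connected complex Stiefel manifold, so it is $(k-1)$-connected. It is the usual finite dimensional approximation to $EG$.

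A \emph{configuration} on $R$ is a point
\[
u=\big(U,(\Phi_\nu,x_\nu)_{\nu\in R}\big)\in\Lambda(R)\times W^R .
\]
By induction on $\dim c_\nu$ we define an open invariant set $\cE(\bar c_\nu)$ of configurations, with all $\Phi_\tau$ in $\Fr$, and a continuous equivariant map $r:\cE(\bar c_\nu)\to\cG(\bar c_\nu)$. This map will preserve the link variables and commute with restriction to faces. Once all cells of a region $R$ have been treated, we put
\begin{equation}\label{local}
\cE(R)=\{u:\ u|_{\bar c_\nu}\in\cE(\bar c_\nu)\text{ for all }\nu\in R\}.
\end{equation}
This set is open and invariant, and the maps $r$ fit together to $r:\cE(R)\to\cG(R)$. The space $\cE(\emptyset)$ is a point.

Suppose that all proper faces of $c_\nu$ have been treated. All the variables on $\bar c_\nu$ except $x_\nu$ range over the manifold
\[
\widetilde B_\nu=\cE(\partial c_\nu)\times Q_\nu\times\Fr .
\]
Pull back the bundle of Lemma \ref{cell} by $r\times\mathrm{id}$, ignoring the factor $\Fr$. This gives a locally trivial bundle $\widetilde Y_\nu\to\widetilde B_\nu$ on which $\Gamma(\bar c_\nu)$ acts.

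Every site carries a frame, so the action on $\widetilde B_\nu$ is free and proper. Hence $B_\nu=\widetilde B_\nu/\Gamma(\bar c_\nu)$ is a manifold, and $\widetilde B_\nu\to B_\nu$ is a principal bundle. Its local sections show that $Y_\nu=\widetilde Y_\nu/\Gamma(\bar c_\nu)$ is locally trivial over $B_\nu$, with the same fibres, and that $\widetilde Y_\nu=\widetilde B_\nu\times_{B_\nu}Y_\nu$. Apply Lemma \ref{approx} to $Y_\nu\to B_\nu$, obtaining $r_\nu:O_\nu\to Y_\nu$. Define
\begin{equation}\label{step}
\cE(\bar c_\nu)=\{(\tilde b,x_\nu)\in\widetilde B_\nu\times\R^{2k+1}:\ ([\tilde b],x_\nu)\in O_\nu\}.
\end{equation}
Let $r(\tilde b,x_\nu)$ be the image in $\cG(\bar c_\nu)$ of the point $\big(\tilde b,r_\nu([\tilde b],x_\nu)\big)$ of $\widetilde Y_\nu$. The required properties hold by construction, which completes the induction. Finally, with $a$ as in Lemma \ref{section}, put
\[
\rep=a\circ r:\cE(R)\to\cB(R).
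\]

\begin{theorem}\label{main}
For every closed connected $G\subset GL(m,\C)$, every $k\geq1$ and every finite regular cell complex $C$, the open gauge invariant sets $\cE(R)\subset\Lambda(R)\times W^R$ and the continuous maps $\rep$ have the following properties for all regions $R$.
\begin{itemize}
\item[(a)] A configuration belongs to $\cE(R)$ exactly when its restriction to each closed cell $\bar c_\nu$ of $R$ belongs to $\cE(\bar c_\nu)$. The map $\rep$ commutes with restriction to subregions.
\item[(b)] The map $\rep$ is gauge equivariant, and $\rep(u)$ has the link variables of $u$.
\item[(c)] For every subregion $R_0\subset R$, possibly empty, and every $u_0\in\cE(R_0)$, the map
\[
\rep:\{u\in\cE(R):u|_{R_0}=u_0\}\longrightarrow\{A\in\cB(R):A|_{R_0}=\rep(u_0)\}
\]
is $k$-connected. The same holds if, on both sides, all link variables on $R$ are fixed at values extending those of $u_0$.
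\end{itemize}
\end{theorem}

Parts (a) and (b) hold by construction, and we prove (c) in the next section. The choice made for a cell involves only that closed cell and the choices for its faces. For triangulations with ordered vertices, and for hypercubic lattices, one choice in each dimension therefore suffices. The rules are then independent of the lattice, and on a hypercubic lattice they are translation invariant.

\section{The space of extended fields}\label{space}

A map $p:E\to B$ is a \emph{Serre microfibration} if every homotopy $D^i\times[0,1]\to B$ with a given initial lift can be lifted over $D^i\times[0,\varepsilon]$ for some $\varepsilon>0$. The projection of an open subset of a product onto a factor is an example. We need the following result of Galatius and Randal-Williams \cite[Proposition 2.6]{GRW}, which extends a lemma of Weiss \cite[Lemma 2.2]{We}:
\begin{quote}
($*$) A Serre microfibration whose fibres are all $(k-1)$-connected is $k$-connected. If its fibres are weakly contractible, it is a weak equivalence.
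\end{quote}

\begin{lemma}\label{total}
Let $\pi:Y\to B$ be a Serre fibration, let $O\subset B\times\R^d$ be open, and let $r:O\to Y$ be a map over $B$ that is $k$-connected on every fibre. Then $r$ is $k$-connected.
\end{lemma}

\begin{proof}
Let $Z$ be the space of pairs $(o,\gamma)$, where $o\in O$ and $\gamma$ is a path in a single fibre of $\pi$ that starts at $r(o)$. It deformation retracts onto $O$, so it suffices to treat the end point map $Z\to Y$. The fibre of that map over $y\in Y_b$ is the homotopy fibre of $O_b\to Y_b$, which is $(k-1)$-connected.

Let $y_t(z)$, for $z\in D^i$, be a homotopy in $Y$ with initial lift $\big((b_0(z),x(z)),\gamma_z\big)$. Put $b_t=\pi y_t$. By compactness, $(b_t(z),x(z))\in O$ for all $z$ and all $t\leq\varepsilon$, for some $\varepsilon>0$. We need a lift to $Y$ of the map
\[
D^i\times[0,\varepsilon]\times[0,1]\to B,\qquad (z,t,s)\mapsto b_t(z),
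\]
that equals $\gamma_z(s)$ at $t=0$, equals $r(b_t(z),x(z))$ at $s=0$, and equals $y_t(z)$ at $s=1$. The domain and the prescribed part form a pair homeomorphic to $(D^{i+1}\times[0,1],D^{i+1}\times\{0\})$, so the lift exists. Thus $Z\to Y$ is a microfibration, and ($*$) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(c)]
By Lemma \ref{section} it suffices to prove the statement for $r:\cE(R)\to\cG(R)$. A superscript $\beta$ will denote the subspace defined by the chosen constraints. For $R=R_0$ both spaces are points. We add the other cells in order of increasing dimension.

Let $R$ arise from $R'$ by adding $c_\nu$, and assume the statement for $R'$. Let $Q$ be $Q_\nu$ if the links are free, and the prescribed point of $Q_\nu$ if they are fixed. By Lemma \ref{cell}, $\cG^\beta(R)\to\cG^\beta(R')\times Q$ is locally trivial. In particular $\cG^\beta(R)\to\cG^\beta(R')$ is a Serre fibration. Put
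\[
Y'=\cE^\beta(R')\times_{\cG^\beta(R')}\cG^\beta(R),\qquad B'=\cE^\beta(R')\times Q\times\Fr .
\]
The map $r$ factors as
\[
\cE^\beta(R)\longrightarrow Y'\times\Fr\longrightarrow Y'\longrightarrow\cG^\beta(R).
\]

By (\ref{local}) and (\ref{step}), $\cE^\beta(R)$ is open in $B'\times\R^{2k+1}$. The space $Y'\times\Fr$ is a locally trivial bundle over $B'$. The first arrow is a map over $B'$, and on fibres it is one of the maps $(O_\nu)_b\to(Y_\nu)_b$. It is therefore $k$-connected, by Lemmas \ref{approx} and \ref{total}.

The second arrow is $k$-connected because $\Fr$ is $(k-1)$-connected. The third is the pullback of the $k$-connected map $\cE^\beta(R')\to\cG^\beta(R')$ along a Serre fibration, so it is $k$-connected too. Hence the composite is $k$-connected.
\end{proof}

\begin{corollary}\label{components}
For every region $R$ the following hold.
\begin{itemize}
\item[(a)] The components of the manifold $\cE(R)$ correspond bijectively to the isomorphism classes of $G$-bundles over $R$.
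\item[(b)] The components of the fibres of $\cE(R)\to\Lambda(R)$ correspond bijectively to the classes of Section \ref{limits}. Each component of $\cE(R)$ maps onto $\Lambda(R)$, so no lattice gauge field is excluded.
\item[(c)] $\cE(R)/\Gamma(R)$ is a manifold. For $1\leq i<k$, the $i$-th homotopy group of its component belonging to $P$ is $\pi_{i-1}\Aut(P)$.
\end{itemize}
\end{corollary}

\begin{proof}
Part (a) and the first statement of (b) are Theorem \ref{main}(c) on $\pi_0$, with free and with fixed links respectively. Each component of $\cG(R)$ maps onto $\Lambda(R)$, because $\ell$ is a fibration over a path connected base. This gives the rest of (b).

The group $\Gamma(R)$ acts freely and properly on $\cE(R)$, so the quotient is a manifold and is equivalent to the homotopy quotient. An equivariant $k$-connected map induces a $k$-connected map of homotopy quotients. The target here is $\bigsqcup_PB\Aut(P)$, which proves (c).
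\end{proof}

For example, $k=1$ distinguishes the two $SU(2)$-bundles over $S^5$, which no characteristic class does. With $k=2$ one also sees the two components of the group of $SU(2)$ gauge transformations of the trivial bundle over $S^4$. For $SU(2)$ and $k\leq3$ we may take $\Fr=\C^2\setminus\{0\}$, since only freeness, properness and connectivity of $\Fr$ were used. Seven real variables per site then suffice for $k=1$.

\subsection{Comments on the number and type of variables}

When $\pi_3(G)\neq0$, the linear growth of $\dim W$ in $k$ is optimal. Let $c_\nu$ be a $2$-cell. The fibre of $\cB(\bar c_\nu)$ over the trivial lattice field is homotopy equivalent to $H_\nu$, and hence to a product of copies of $\Omega G$. This space has nonzero rational homology in every even degree. A $k$-connected map is onto in homology up to degree $k$, so a manifold that maps to this fibre $k$-connectedly has dimension at least $2\lfloor k/2\rfloor$. In particular the theorem fails for $k=\infty$.

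Some of the new variables must also carry gauge charge. Take $G=SU(m)$, and consider any extension with equivariant representatives that preserve the links. Suppose that constant gauge transformations act trivially on its fibre over the trivial lattice field. This happens when the new variables are gauge invariant or that fibre is discrete. The gluing maps represented in this fibre then commute with $G$. They are continuous, take values in the finite center and equal $1$ at the sites, so they are identically $1$. Only the trivial bundle is represented there.

\subsection{Comments on regularization}

Every continuous local functional of the gauge field pulls back by $\rep$ to a continuous local function on $\cE(R)$. Let $G=SU(m)$, let $M$ be a closed oriented $4$-manifold, and let $F$ be the curvature of the smooth field $\rho^*\rep(u)$. For each $4$-cell put
\[
q_\nu(u)=\frac1{8\pi^2}\int_{c_\nu}\mathrm{tr}\,F\wedge F .
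\]
This function is continuous and gauge invariant, and it depends only on $u|_{\bar c_\nu}$. By Chern--Weil theory, $\sum_\nu q_\nu(u)$ is exactly the second Chern number, for every $u\in\cE(M)$.

The site field can be added without changing ordinary expectation values. Let $G\subset U(m)$ be simply connected and $\dim C\leq4$. All $G$-bundles over the spheres $\partial c_\nu$ are trivial and $G$ is connected, so all fibres of $Y_\nu$, and hence of $O_\nu$, are nonempty. Choose bump functions $\beta_i(b)\eta_i(x)$ with $\int\eta_i=1$ whose positivity sets have union $O_\nu$. For positive constants $\epsilon_i$ that decrease fast enough,
\[
\mu_\nu(b,x)=\frac{\sum_i\epsilon_i\beta_i(b)\eta_i(x)}{\sum_i\epsilon_i\beta_i(b)}
\]
is continuous, is positive exactly on $O_\nu$, and has integral $1$ in $x$.

Multiply any lattice gauge measure by $\prod_\nu\mu_\nu$ and by a normalized Gaussian in each $\Phi_\nu$. Integrating out the site variables, starting from the cells of highest dimension, returns the original measure. If that measure is Wilson's, the new one is local and gauge invariant, and it gives positive weight to every bundle.

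\section{Decimating and coarse graining the gauge field}\label{coarse}

By Proposition \ref{nogo}, when $\pi_3(G)\neq0$ and $\dim R\geq2$ there is no continuous map $\cB(R)\to\cE(R)$ that preserves the links. The obstruction disappears if, as in block spin transformations, the outcome is allowed to be random. We take the frames as part of the input. For compact $G$ they can be drawn independently from an invariant Gaussian measure.

\begin{theorem}\label{decimation}
To each $(A,\Phi)\in\cB(R)\times\Fr^R$ one can assign a finitely supported probability measure on $\cE(R)$ with the following properties. The assignment is weakly continuous and gauge covariant, and it commutes with restriction to subregions. For every outcome $u$, the fields $\rep(u)$ and $A$ have the same link variables and the same class on $R$. In particular they define isomorphic bundles over every subregion.
\end{theorem}

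\begin{proof}
Let $\cV_\nu$ be the basis of $Y_\nu$ from Lemma \ref{approx}. Call $V\in\cV_\nu$ \emph{small} if the ratio of any two of its points in the same fibre takes values in $G_{\log}$. This is well defined on the quotient $Y_\nu$, because gauge transformations conjugate ratios. The condition on ratios defines an open neighborhood of the diagonal in $Y_\nu\times_{B_\nu}Y_\nu$, so the small sets cover $Y_\nu$. This space is regular and second countable, hence paracompact. Fix a locally finite partition of unity $w_V$ subordinate to the small sets.

Let $g$ be the gluing maps of $A$. We give $u$ the links $\ell(A)$ and the frames $\Phi$, and we choose the $x_\nu$ in order of increasing dimension. Writing $g'=r(u)$, we construct at the same time piecewise smooth maps $f_\nu:\bar c_\nu\to G_{\log}$ that equal $1$ at all sites and satisfy
\begin{equation}\label{compare}
g'_{\tau\nu}=f_\tau\,g_{\tau\nu}\,f_\nu^{-1}.
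\end{equation}

Suppose this has been done on $\partial c_\nu$, and put $y_\tau=f_\tau g_{\tau\nu}$. By (\ref{cocycle}) and (\ref{compare}) we have $y_\sigma=g'_{\sigma\tau}y_\tau$, and also $y_\tau(p_\tau)=U_{\tau\nu}$. So $y$ is a point of $\widetilde Y_\nu$ over the variables $\tilde b$ that have already been fixed. Choose $V$ with probability $w_V([y])$, and put $x_\nu=x_V$.

By Lemma \ref{approx}(ii), this choice is allowed and $r_\nu([\tilde b],x_V)\in V$. Since $V$ is small, $y_\tau=g'_{\tau\nu}f_\nu$ for a map $f_\nu\in H_\nu$ with values in $G_{\log}$. Extend $f_\nu$ by (\ref{cone}). This gives (\ref{compare}) on $\bar c_\nu$.

The choice at $\nu$ uses only the data on $\bar c_\nu$, so the marginal on a subregion is the measure assigned to the restricted data. A gauge transformation conjugates each $f_\nu$ by $h_\nu$ and leaves $[y]$ unchanged, which gives covariance.

The probability of a given sequence of choices is a product of factors in $[0,1]$. Each factor is continuous in $(A,\Phi)$ on the open set where the earlier factors are positive, so the product is continuous everywhere. The corresponding outcome is continuous too, and the probabilities sum to $1$. This gives weak continuity. Only finitely many choices are possible at each step.

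Finally, for $0\leq s\leq1$, the maps
\[
g^s_{\tau\nu}=\exp(s\log f_\tau)\;g_{\tau\nu}\,\exp(-s\log f_\nu)
\]
satisfy (\ref{cocycle}) and have constant link variables. They join $g$ to $g'$. By Lemma \ref{section}, $A$ and $\rep(u)$ have the same class.
\end{proof}

Say that a cellular decomposition $C'$ of $M$ \emph{refines} $C$ if every closed cell of $C$ is a region of $C'$, every site of $L$ is a site of $L'$, and every link of $L$ is a path in $L'$. Barycentric subdivision and the halving of a hypercubic lattice are examples.

\begin{corollary}
If $C'$ refines $C$, there is a weakly continuous, gauge covariant Markov kernel from $\cE_{C'}(M)$ to $\cE_C(M)$ with the following properties.
\begin{itemize}
\item The coarse link variables are the products of the fine ones along the links of $L$.
\item The law of the coarse field on a region depends only on the fine field in that region.
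\item Every outcome defines the same bundle as the fine field over each region of $C$.
\end{itemize}
\end{corollary}

\begin{proof}
Let $\rho'$ be the smoothing map of $C'$. For $u'\in\cE_{C'}(M)$ the field $\rho'^*\rep(u')$ is smooth. Keeping only the chosen points over the sites of $L$, it defines an element of $\cB_C(M)$. This element depends continuously, locally and equivariantly on $u'$. Apply Theorem \ref{decimation} to it, with the frames that $u'$ carries at the sites of $L$.
\end{proof}

\section{Summary and outlook}

An ordinary lattice gauge field, together with a constrained site field, retains the homotopy type of the space of gauge fields up to any prescribed degree. The construction is local and respects boundary data. It comes with continuum representatives, an exact topological charge, and coarse graining in every dimension. The extended lattice gauge fields of \cite{MZ1} reappear as the components of the fibres over the link variables. Proposition \ref{lump} shows that in four dimensions they cannot be recovered from their restrictions to cells. This is consistent with the restriction to dimensions two and three in \cite{OSZ}.

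Huebschmann \cite{H} gave a model for the whole homotopy type of the space of based gauge fields. It is the realization of a cosimplicial manifold, and it is finite dimensional in each cosimplicial degree. Our model is a single finite dimensional manifold, at the necessary price of a bound on the degree.

The conditions defining $\cE$ rest on countably many choices, so Theorem \ref{main} is an existence theorem. For the instanton number of $SU(2)$, the explicit variables of \cite{ZC} are better suited to computation. We have not shown that the coarse graining kernels compose exactly, and we make no claim about dynamics or about a continuum limit of measures. Finding explicit conditions, and the least possible $\dim W$ for a given group, remain open problems.

\section*{Appendix}

We prove Lemma \ref{approx}. Recovering a space from the nerve of a basis of contractible sets is an idea of McCord \cite{Mc}. Here we do it for all fibres at once and then thicken the nerve. We may assume that $Y$ is not empty.

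\medskip\noindent\emph{The nerve.}
Choose a countable basis $\cV$ of $Y$ such that each $V\in\cV$ has the form $B_V\times D_V$ in some local trivialization, with $B_V=\pi(V)$ open and $D_V$ contractible. Let $K$ be the simplicial complex whose simplices are the chains $\alpha=(V_0\subsetneq\dots\subsetneq V_j)$ in $\cV$. Let $K_b$ be the subcomplex of chains with $b\in B_{V_0}$. It is the full subcomplex on the sets $V$ that meet $Y_b$.

By induction on $j$ we choose maps over $B$
\[
r_\alpha:B_{V_0}\times|\alpha|\to V_j
\]
that are compatible with faces. For $j=0$, take any section of $V_0\to B_{V_0}$. For $j>0$, the maps already chosen give a map $B_{V_0}\times\partial|\alpha|\to V_j$. Its component in $D_{V_j}$ extends to $B_{V_0}\times|\alpha|$, because $D_{V_j}$ is contractible. For each $b$, these maps define $f_b:|K_b|\to Y_b$.

\medskip\noindent\emph{The map $f_b$ is a weak equivalence.}
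Let $\mathrm{st}(V)$ be the open star of a vertex $V$ in $|K_b|$, and consider the open set
\[
X=\bigcup_{V\in K_b}\mathrm{st}(V)\times(V\cap Y_b)\ \subset\ |K_b|\times Y_b .
\]
Both projections of $X$ are microfibrations. The fibre over an interior point of the simplex $(V_0\subsetneq\dots\subsetneq V_j)$ is $V_j\cap Y_b$, which is contractible.

The fibre over $y\in Y_b$ is the open star of the full subcomplex on $\{V:y\in V\}$, and it deformation retracts onto that subcomplex. Since $\cV$ is a basis, any finitely many of these sets contain a common one. Every finite part of the subcomplex therefore lies in a cone, so the subcomplex is contractible.

By ($*$), both projections are weak equivalences. The map $z\mapsto(z,f_b(z))$ is a section of the first, and its composite with the second is $f_b$. Hence $f_b$ is a weak equivalence.

\medskip\noindent\emph{A locally finite complex of dimension at most $k$.}
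Enumerate $\cV$, and let $K_i$ be the full subcomplex on the first $i$ elements. The telescope
\[
T=\bigcup_{i\geq1}|K_i|\times[i,i+1],
\]
with the standard triangulation of prisms, is a countable locally finite complex. The projection $p:T\to|K|$ is simplicial. The subcomplex $T_b=p^{-1}|K_b|$ is the telescope of the complexes $K_i\cap K_b$, so $p:T_b\to|K_b|$ is a weak equivalence.

Let $S$ be the $k$-skeleton of $T$, and put $S_b=S\cap T_b$. Then $f_b\circ p:S_b\to Y_b$ is $k$-connected. For $w\in S$, the set $B_w=\{b:w\in S_b\}$ is open. Indeed it equals $B_{V_0}$, where $V_0$ is the least vertex of the simplex that contains $p(w)$ in its interior.

\medskip\noindent\emph{Thickening.}
A countable locally finite complex of dimension at most $k$ embeds linearly as a closed subset of $\R^{2k+1}$ \cite[\S3.2]{Sp}. Embed $S$ in this way, and triangulate $\R^{2k+1}$ so that a subdivision of $S$ is a subcomplex. Let $J$ be the barycentric subdivision of this triangulation. Then each $S_b$ is a full subcomplex of $J$. Put
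\[
O=\bigcup_w B_w\times\mathrm{st}_J(w),
\]
where $w$ runs over the vertices of $J$ that lie in $S$. This set is open, and $O_b$ is the open star of $S_b$ in $J$.

Choose a locally finite partition of unity $\lambda_w$ on $O$ subordinate to this cover, and put $\lambda(b,x)=\sum_w\lambda_w(b,x)\,w$. The vertices whose supports contain $(b,x)$ belong both to $S_b$ and to the simplex of $J$ that contains $x$ in its interior. By fullness they span a simplex in $S_b$. We may therefore define
\[
r(b,x)=f_b\big(p\,\lambda(b,x)\big).
\]
Near a given point of $O$, only those vertices contribute. There $r(b,x)=r_\alpha(b,p\lambda(b,x))$ for a single simplex $\alpha$, so $r$ is continuous.

The segment from $x$ to $\lambda(b,x)$ lies in $O_b$, and it lies in $S_b$ when $x\in S_b$. Hence $\lambda(b,\cdot):O_b\to S_b$ is a homotopy inverse of the inclusion. It follows that $O_b\to Y_b$ is $k$-connected, which is (i).

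For (ii), let $x_V$ be a vertex of $S$ with $p(x_V)=V$. It is a vertex of $J$, it lies in no open star but its own, and $B_{x_V}=B_V$. For $b\in B_V$ we thus have $(b,x_V)\in O$ and $\lambda(b,x_V)=x_V$. Therefore $r(b,x_V)=f_b(V)\in V$. \qed

\end{document}
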